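\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bp}{{\mathbf p}}
\begin{document}

\title{The Probability of Null Energy Condition Violations in Eternal Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frequent violations of the Null Energy Condition (NEC) during eternal
inflation have been inferred from the large variance of the smeared
energy-momentum tensor. We study the probability of a violation itself,
without expanding in the fluctuations, for an inflaton on a constant slope in
de Sitter space. For a field at rest this probability exceeds $1/9$ for every
window function. For a rolling field there is a sharp critical velocity of
order $H^2$, which depends on the window: below it violations have positive
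probability, and above it the smeared NEC holds in every quantum state. For
windows of super-horizon size $(\varepsilon H)^{-1}$ we find the limiting
probability in closed form. Violations on these scales are frequent only when
$|\dot\phi|\lesssim\varepsilon^{3/4}H^2$.
\end{abstract}

During one Hubble time of slow-roll inflation, the inflaton $\phi$ drifts down
its potential by $|\dot\phi|/H$, while quantum fluctuations displace it by about
$H/2\pi$ in either direction. Inflation becomes eternal \cite{early} when the
two effects are comparable, more precisely \cite{CDNSZ} when
\begin{equation}\label{eq:eternal}
|\dot\phi|<\sqrt6\,\frac{H^2}{2\pi}.
\end{equation}
In a flat FRW universe $\dot H=-4\pi G(\rho+p)$. A region whose expansion rate
grows therefore needs $T_{\mu\nu}N^\mu N^\nu<0$ for some null vector $N^\mu$,
which is a violation of the null energy condition (NEC) \cite{BV}.

Winitzki \cite{W01}, reporting work with Guth and Vachaspati (see also
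\cite{V03}), looked for such violations in the fluctuations of the operator
$\hat O$ obtained by smearing $\hat T_{\mu\nu}N^\mu N^\nu$ in space and time. He
found $\langle\hat O^2\rangle\gg\langle\hat O\rangle^2$ for
$|\dot\phi|\ll H^2/2\pi$, and took this to suggest that negative values are
frequent. The inference is incomplete, because a large variance may come from
rare positive values. We shall give windows for which
$\langle\hat O^2\rangle/\langle\hat O\rangle^2$ is arbitrarily large although
$\hat O\geq0$.

Later work on inflation has treated the two-point function of $\hat T_{\mu\nu}$
\cite{PRV}, expectation values in decohered branches \cite{KO}, and the smeared
NEC in the stochastic approximation \cite{YC}. The full probability distribution
of a smeared stress tensor is known in two-dimensional conformal theories for
special families of windows \cite{FFR10,2d}. For Gaussian time averaging of a
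massless scalar, for instance, the energy density is negative with probability
$0.84$. In four dimensions there are results on moments and on the positive tail
\cite{4d}. The probability of a negative value for general windows and states
was raised as an open question in \cite{F12}, and we know of no earlier lower
bound on it that is independent of the window.

We use the model of \cite{W01}, with a fixed background
$ds^2=dt^2-e^{2Ht}d\bx^2$ and $\hat\phi=\dot\phi_0t+\delta\hat\phi$. Here
$\dot\phi_0$ is constant and $\delta\hat\phi$ is a massless, minimally coupled
field in the Bunch-Davies vacuum $|0\rangle$. This form of $\hat\phi$ is exact
for a linear potential. We set $H=1$ except in final results, and write
$\tau=e^{-t}$. We take $N=\partial_t+\tau\partial_z$; other normalizations can be
absorbed in the window. Then
\begin{equation}\label{eq:modes}
\begin{split}
\Phi\equiv N^\mu\partial_\mu\delta\hat\phi
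&=\int\frac{d^3k}{(2\pi)^{3/2}}\,\big(u_\bk a_\bk+\bar u_\bk a_\bk^\dagger\big),\\
u_\bk&=\frac{\tau}{\sqrt{2k}}\,\big[ic-k\tau(1-c)\big]e^{ik\tau+i\bk\cdot\bx},
\end{split}
\end{equation}
where $c=k_z/k$. The renormalized vacuum expectation value of $\Phi^2$ vanishes
by de Sitter invariance, so
\begin{equation}\label{eq:O}
\hat O=\int d\nu\,:\!(\dot\phi_0+\Phi)^2\!:\,,\qquad
d\nu=g(t,\bx)^2\,dt\,d^3x,\qquad\int d\nu=1 .
\end{equation}
The window may be built from any real smooth $g$ which, together with its
derivatives, decreases faster than every power of $|t|+\tau+|\bx|$. Let $P$ be the
probability that a measurement of $\hat O$ gives a negative value. Let $\sigma^2$
and $\kappa$ be the second and third moments of $\hat O$ at $\dot\phi_0=0$. Both
turn out to be finite and positive.

We obtain three results. The first is that, for every window,
\begin{equation}\label{eq:lower}
P\geq\frac19\left[1-\frac{10\,\dot\phi_0^2}{\min(\sigma,\sigma^4/\kappa)}\right].
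\end{equation}
At $\dot\phi_0=0$ we get $P\geq\frac12e^{-3/2}>\frac19$, whatever the size and
shape of the window.

The second is that for every window there are constants $0<\gamma\leq1$ and
$0<Q<\infty$ such that
\begin{equation}\label{eq:spec}
\inf{\rm spec}\,\hat O=\gamma\dot\phi_0^2-Q,\qquad
P\leq\exp\left(-\frac{\gamma^2\dot\phi_0^4}{2\sigma^2}\right),
\end{equation}
and
\begin{equation}\label{eq:vc}
P>0\quad\hbox{if and only if}\quad|\dot\phi_0|<v_c\equiv\sqrt{Q/\gamma}.
\end{equation}
For $|\dot\phi_0|\geq v_c$ the operator $\hat O$ is nonnegative, so no state in
the Fock space violates the smeared NEC. As an example, take a window that lasts
about one Hubble time and has radius $(\varepsilon H)^{-1}$ at $t=0$,
\begin{equation}\label{eq:example}
d\nu=e^{-\tau}d\tau\,\frac{\varepsilon^3}{(2\pi)^{3/2}}\,e^{-\varepsilon^2\bx^2/2}\,d^3x .
\end{equation}
For this window we show that
\begin{equation}\label{eq:vcex}
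v_c^2\leq\frac{433}{720}\,\big(4+2\varepsilon^2+56\varepsilon^4+200\varepsilon^6\big)
\left(\frac{H^2}{2\pi}\right)^2 .
\end{equation}
If $\varepsilon\leq1/3$, this gives $v_c<1.8\,H^2/2\pi$. Violations can then occur
only inside the eternal regime (\ref{eq:eternal}).

The third result concerns super-horizon windows
$d\nu=F(\tau)d\tau\,\varepsilon^3S(\varepsilon\bx)d^3x$ with fixed normalized
profiles $F$ and $S$. As $\varepsilon\to0$, the velocity $v_c$ stays between two
positive multiples of $H^2$, and
\begin{equation}\label{eq:erfc}
P-\frac12\,{\rm erfc}\left(\frac{\dot\phi_0^2}{\sqrt2\,\sigma}\right)\to0
\end{equation}
uniformly in $\dot\phi_0$. The width is given by
\begin{equation}\label{eq:sigma}
\begin{split}
\lim_{\varepsilon\to0}\frac{\sigma^2}{\varepsilon^3H^8}
&=\frac1{16\pi}\int S^2d^3x\int_{-1}^1dc\int_0^\infty B_c^2\,d\tau,\\
B_c&=c^2\big[\tau^2F+(\tau^3F)'\big]-\tfrac14(1-c^2)(\tau^4F)'' .
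\end{split}
\end{equation}
For the window (\ref{eq:example}),
$\sigma\simeq0.96\,\varepsilon^{3/2}(H^2/2\pi)^2$.

To derive these results we must first define $\hat O$ as a self-adjoint operator.
Norms of functions on spacetime will be taken in $L^2(\nu)$, and $C$ will denote
constants. Let $U$ send a wave packet
$\alpha\in C_0^\infty({\mathbb R}^3\setminus\{0\})$ to its mode function,
$U\alpha=(2\pi)^{-3/2}\int u_\bk\alpha(\bk)\,d^3k$. By the Plancherel theorem,
\begin{equation}\label{eq:Ubound}
\|U\alpha\|^2\leq C_g\int(k+k^{-1})|\alpha|^2d^3k,\qquad
C_g=\int dt\,(\tau^2+4\tau^4)\sup_\bx g^2 .
\end{equation}
The adjoint $U^*$ is defined on test functions and on constants. Hence $U$ is
closable, and we use the same letter for its closure. The amplitude for pair
creation is $\beta(\bk,\bk')=(2\pi)^{-3}\int\bar u_\bk\bar u_{\bk'}\,d\nu$. For
every $l$ it obeys
\begin{equation}\label{eq:betabound}
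|\beta(\bk,\bk')|\leq\frac{C_l}{\sqrt{kk'}\,(1+k+k')^2\,(1+|\bk+\bk'|)^l}.
\end{equation}
To see this, note that the terms of $\sqrt{kk'}\,u_\bk u_{\bk'}$ are proportional
to $\tau^{2+j}$, $j=0,1,2$, with coefficients $O((k+k')^j)$. One integrates by
parts $j+2$ times in $\tau$ and $l$ times in $\bx$.

It is useful to replace $\dot\phi_0$ in Eq.~(\ref{eq:O}) by any real function $f$
in the domain of $U^*$. With $A=2U^*U$ and $\mu=\|f\|^2$, the operator becomes
\begin{equation}\label{eq:Of}
\hat O_f=d\Gamma(A)+\left[\int\beta\,a^\dagger_\bk a^\dagger_{\bk'}\,d^3k\,d^3k'
+2a^\dagger(U^*f)+{\rm h.c.}\right]+\mu ,
\end{equation}
where $d\Gamma(A)$ is the second quantization of $A$. Its vacuum mean is $\mu$ and
its variance is $\sigma^2+4\|U^*f\|^2$. Here
\begin{equation}\label{eq:moments}
\sigma^2=2\|\beta\|^2,\qquad\kappa=8\|U\beta\|^2,
\end{equation}
with Hilbert-Schmidt norms and with $U$ acting on the first argument of $\beta$.
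Both are finite by Eqs.~(\ref{eq:Ubound}) and (\ref{eq:betabound}). Also
$\sigma>0$, because $\sqrt{kk'}\beta$ approaches a nonzero multiple of $cc'$ at
small momenta. The positivity of $\kappa$ will follow from Eq.~(\ref{eq:Qlow}).

Choose an orthonormal basis $e_1,e_2,\dots$ of eigenvectors of the integer part
$\lfloor A\rfloor$, and let $\Pi_n$ project onto the first $n$ of them. Since
$A-\lfloor A\rfloor$ is bounded, $\Pi_n\to1$ strongly in the graph norms of $A$ and
of $U$. On the span $\cal D$ of the occupation number states, $\hat O_f$ is
essentially self-adjoint by a standard argument (compare \cite{sa}). Indeed,
$d\Gamma(A)$ is essentially self-adjoint at each particle number $r$. The
remaining terms have norm at most $C(r+1)$ there, and they change $r$ by at most
two. If $\hat O_f^*\Psi=\pm i\Psi$, the imaginary part of
$\langle\Psi_{\leq r},\hat O_f^*\Psi\rangle$ gives
$\|\Psi_{\leq r}\|^2\leq C(r+1)\sum_{j=r-1}^{r+2}\|\Psi_j\|^2$. Dividing by $r+1$
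and summing over $r$ forces $\Psi=0$.

Replacing $U$ by $U\Pi_n$ gives operators $\hat O_f^{(n)}$ that involve only $n$
oscillators and converge to $\hat O_f$ on $\cal D$. Convergence on a common core
implies strong resolvent convergence \cite[Theorem VIII.25]{RS}. Therefore the
probability distributions of $\hat O_f^{(n)}$ converge weakly to that of
$\hat O_f$ in every state. The moments (\ref{eq:moments}) also converge:
$\sigma_n\uparrow\sigma$ and $\kappa_n\to\kappa$.

We shall control these distributions through their Laplace transforms. For $s>0$
define $\psi$ and $q_s$ by
\begin{equation}
\langle0|e^{-s\hat O_f}|0\rangle=e^{\psi(s)-q_s(f)},\qquad q_s(0)=0 .
\end{equation}
We work at finite $n$ for the moment. Expanding $f$ and the truncated field in a
real orthonormal basis of $L^2(\nu)$, we have
\begin{equation}
\hat O_f^{(n)}=\sum_a(f_a+\Phi_a)^2-{\rm const},
\end{equation}
where the sum is finite and the $\Phi_a$ are Hermitian linear combinations of
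coordinates and momenta. They do not commute with each other.

The main observation concerns $f=0$. For $j\geq2$, the derivative
$(-1)^j\psi^{(j)}(s)$ is the $j$-th cumulant $K_j$ of $\sum_a\Phi_a^2$ in the
normalized state proportional to $\exp(-\frac s2\sum_a\Phi_a^2)|0\rangle$. A linear
canonical transformation turns a nonnegative quadratic form into a sum of
oscillator and free-particle Hamiltonians, whose heat kernels are Gaussian
\cite{Hor}. This state is therefore again Gaussian with zero mean. Its two-point
matrix $W_{ab}=\langle\Phi_a\Phi_b\rangle$ is Hermitian and nonnegative, and so is
$\bar W=W^T$. The connected Wick contractions are cycles, and keeping track of the
operator ordering gives
\begin{equation}\label{eq:cumulants}
\begin{split}
K_2&=2\tr(W\bar W),\qquad K_3=8\tr(W^2\bar W),\\
K_4&=16\tr\big(W^3\bar W+W^2\bar W^2+W\bar WW\bar W\big).
\end{split}
\end{equation}
Each term is the trace of a product of two nonnegative matrices (in the last one,
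$W$ and $\bar WW\bar W$). Thus $\psi'''\leq0\leq\psi''''$ \emph{for all} $s$. It
follows that
\begin{equation}\label{eq:psi}
\psi''\ \hbox{is nonincreasing},\qquad
\max(0,\sigma^2-\kappa s)\leq\psi''(s)\leq\sigma^2,
\end{equation}
with $\psi(0)=\psi'(0)=0$. For commuting variables the consequence
$\psi\leq\sigma^2s^2/2$ is familiar \cite{LM}. It is obtained there by
diagonalizing the quadratic form into independent $\chi^2$ variables, which cannot
be done here.

To find $q_s(f)$, let $W=U\Pi_nU^*$ be the vacuum two-point matrix. We apply the
Trotter formula with $J$ steps and write each factor as
\[
e^{-s(f_a+\Phi_a)^2/J}=\int\frac{d\xi}{\sqrt{2\pi}}\,
e^{-\xi^2/2+i\xi\sqrt{2s/J}\,(f_a+\Phi_a)} .
\]
The vacuum expectation value of the ordered product of exponentials is Gaussian in
the variables $\xi$, with the ordered two-point function as its kernel. The
integral over all $\xi$ gives a determinant, which does not depend on $f$, times
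the exponential of a quadratic form in $f$. As $J\to\infty$ the kernel converges
in Hilbert-Schmidt norm, and we obtain
\begin{equation}\label{eq:q}
q_s(f)=s\langle f,Rf\rangle,\qquad R=(1+2s{\cal K})^{-1}.
\end{equation}
Here $\cal K$ acts on vector functions of $y\in[0,1]$, with kernel $W$ for $y<y'$
and $\bar W$ for $y>y'$, and $f$ is regarded as a constant function of $y$. The
form (\ref{eq:q}) is real, since $y\to1-y$ turns $\cal K$ into $\bar{\cal K}$.

The Hermitian part of $\cal K$ has the constant kernel $\re W\geq0$, and the same
holds at finite $J$. This justifies the Gaussian integral and the limit. It also
gives $R+R^*\geq0$, $\|R\|\leq1$ and $\|1-R\|\leq1$. We have
$\partial_s(sR)=R^2$ and $\partial_s^2(sR)=-2s^{-1}R^2(1-R)$. Hence $q_s$ is a
nonnegative quadratic form in $f$, and
\begin{equation}\label{eq:qbounds}
0\leq q_s\leq s\mu,\qquad|\partial_sq_s|\leq\mu,\qquad|\partial_s^2q_s|\leq2\mu/s .
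\end{equation}
Furthermore $R=1-2s{\cal K}+4s^2{\cal K}R{\cal K}$, where
$\langle f,{\cal K}f\rangle=\langle f,Wf\rangle$ and both $\|{\cal K}f\|$ and
$\|{\cal K}^*f\|$ are at most $\|Wf\|$. This yields
\begin{equation}\label{eq:qsmall}
|q_s(f)-s\mu|\leq2s^2\|U^*f\|^2+4s^3\|UU^*f\|^2 .
\end{equation}

We can now let $n\to\infty$. The bound
$\langle e^{-s\hat O_f^{(n)}}\rangle\leq e^{\sigma^2s^2/2}$ holds for all $n$ and
$s>0$, and it provides uniform integrability. The Laplace transforms therefore
converge for $s>0$ together with all their derivatives. Consequently $q_s$ remains
a nonnegative quadratic form, and Eqs.~(\ref{eq:psi}), (\ref{eq:qbounds}) and
(\ref{eq:qsmall}) hold for the full field, the last one whenever its right side is
defined.

We turn to the lower bound (\ref{eq:lower}). It is a small-deviation inequality of
the kind studied by Feige for independent variables, and we shall use a polynomial
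minorant as is common in that subject \cite{Feige}. Integrating
Eq.~(\ref{eq:psi}) gives
$\psi'(s)\geq\frac12\sigma^2\min(s,\sigma^2/\kappa)$. Hence there is an $s$ with
\begin{equation}\label{eq:sstar}
s\psi'(s)=1,\qquad s\leq\frac2{\min(\sigma,\sigma^4/\kappa)} .
\end{equation}
Since $\psi'$ is concave and vanishes at zero, this $s$ also satisfies
$s^2\psi''(s)\leq1$ and $\psi(s)\geq\frac12$. Put $\delta=s\mu$ and
$Y=-s\hat O_f$. Let $E_s$ denote the average over the vacuum distribution
reweighted by $e^Y/\langle e^Y\rangle$. By Eq.~(\ref{eq:qbounds}), the reweighted
mean of $Y$ lies within $\delta$ of $1$, and its variance is at most $1+2\delta$.
Undoing the reweighting gives
\begin{equation}
P=e^{\psi-q_s}\,E_s\big[e^{-Y}1_{Y>0}\big].
\end{equation}
For all real $y$,
\begin{equation}
e^{-y}1_{y>0}\geq e^{-2}\,y\left(2-\tfrac34y\right).
\end{equation}
For $y\leq0$ the right side is not positive, and for $y>0$ the convex function
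$e^{-y}/y$ lies above its tangent at $y=2$. Therefore, if $\delta\leq1/5$,
\begin{equation}
P\geq e^{1/2-\delta}\,e^{-2}\left(\tfrac12-2\delta-\tfrac34\delta^2\right)
\geq\tfrac12e^{-3/2}(1-5\delta).
\end{equation}
For larger $\delta$ the last expression is negative and the bound is trivial.
Together with Eq.~(\ref{eq:sstar}) and $\mu=\dot\phi_0^2$, this proves
Eq.~(\ref{eq:lower}).

Next we locate the bottom of the spectrum. The lower end of any probability
distribution is $-\lim_{s\to\infty}s^{-1}\ln\langle e^{-s\hat O}\rangle$. Define
$Q=\lim\psi(s)/s$. By Eq.~(\ref{eq:psi}),
\begin{equation}\label{eq:Qlow}
Q\geq\int_0^\infty\max(0,\sigma^2-\kappa s)\,ds=\frac{\sigma^4}{2\kappa}>0 .
\end{equation}
We show below that $Q$ is finite. Let $\alpha$ be a finite combination of the
$e_j$, and put $h_\alpha=2\re U\alpha$. The distribution of $\hat O_f$ in the
coherent state $|\alpha\rangle$ equals the vacuum distribution of
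$\hat O_{f+h_\alpha}$. At large finite $n$, and for complex $\zeta$, we thus have
\[
\ln\big\|e^{-s\hat O_0^{(n)}/2}e^{\zeta a^\dagger(\alpha)}|0\rangle\big\|^2
=|\zeta|^2\|\alpha\|^2+\psi(s)-q_s(h_{\zeta\alpha}).
\]
The left side is subharmonic in $\zeta$, being the logarithm of the squared norm of
a holomorphic vector. Taking the Laplacian gives
$q_s(h_\alpha)+q_s(h_{i\alpha})\leq2\|\alpha\|^2$. In particular
$q_s(h_\alpha)\leq2\|\alpha\|^2$ for all $s$, also in the limit $n\to\infty$.

Let $f_\perp$ be the component of $f$ orthogonal to all the $h_\alpha$. Then
$U^*f_\perp=0$, so $\hat O_f=\hat O_{f-f_\perp}+\|f_\perp\|^2$ and
\begin{equation}\label{eq:split}
q_s(f)=s\|f_\perp\|^2+q_s(f-f_\perp).
\end{equation}
Since $\sqrt{q_s}$ is a seminorm,
$\sqrt{q_s(f-f_\perp)}\leq\sqrt2\,\|\alpha\|+\sqrt s\,\|f-f_\perp-h_\alpha\|$. The
last norm can be made arbitrarily small by the choice of $\alpha$. Hence
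$q_s(f)/s\to\|f_\perp\|^2$, and the vacuum distribution of $\hat O_f$ begins at
$\|f_\perp\|^2-Q$.

Adding $h_\alpha$ to $f$ does not change $f_\perp$, so the distribution begins at
the same point in every state $|\alpha\rangle$. These states span a dense subspace,
and that point is therefore the bottom of the spectrum. (The coincidence of the two
lower ends was pointed out for vacuum stress tensors in \cite{FFR10}.) For
$f=\dot\phi_0$ we have $\|f_\perp\|^2=\gamma\dot\phi_0^2$, where
\begin{equation}\label{eq:gamma}
\gamma=\inf_\alpha\|1-h_\alpha\|^2\leq1 .
\end{equation}
Equation (\ref{eq:split}) also gives
$P\leq\langle e^{-s\hat O}\rangle\leq\exp(\sigma^2s^2/2-s\gamma\dot\phi_0^2)$, which
we minimize over $s$. This establishes Eqs.~(\ref{eq:spec}) and (\ref{eq:vc}),
provided that $Q<\infty$ and $\gamma>0$.

An upper bound on $Q$ follows from the method of Fewster and Roman \cite{FR}. On a
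comoving worldline the modes (\ref{eq:modes}) give
\begin{equation}
\begin{split}
\langle\Phi(t)\Phi(0)\rangle
&=\frac1{4\pi^2}\left[\frac1{2\sinh^4(t/2)}-\frac1{4\sinh^2(t/2)}\right]
=\int\varrho(\omega)e^{-i\omega t}d\omega,\\
\varrho(\omega)&=\frac1{3\pi^2}\,\frac{\omega^3+\frac74\omega}{1-e^{-2\pi\omega}},
\end{split}
\end{equation}
with the usual prescription $t\to t-i0$. At fixed $\bx$ let
$X_\lambda=\int g\,\Phi\,e^{i\lambda t}dt$. In a state made of finitely many wave
packets, positivity of $X_\lambda^\dagger X_\lambda$ implies
\[
\int g^2\langle:\!\Phi^2\!:\rangle\,dt
=\frac1\pi\int_0^\infty\langle:\!X_\lambda^\dagger X_\lambda\!:\rangle\,d\lambda
\geq-\frac1\pi\int|\hat g(\omega)|^2I(\omega)\,d\omega,
\]
where $\hat g$ is the Fourier transform in $t$ and
$I(\omega)=\int_{-\infty}^\omega\varrho$. Only the even part of $I$ contributes.
Because $\varrho(\omega)-\varrho(-\omega)$ is a polynomial, so is that even part:
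\[
I(\omega)+I(-\omega)=\frac1{3\pi^2}\left(\frac{\omega^4}4+\frac{7\omega^2}8
+\frac{37}{240}\right).
\]
The constant is $2I(0)$, evaluated with
$\int_0^\infty\omega^3d\omega/(e^{2\pi\omega}-1)=1/240$ and
$\int_0^\infty\omega\,d\omega/(e^{2\pi\omega}-1)=1/24$. We integrate over $\bx$. The
inequality extends to $\cal D$, since wave packets are dense in the graph norm of
$U$. The result is
\begin{equation}\label{eq:QEI}
Q\leq\frac1{4\pi^2}\int dt\,d^3x\left(\frac13\ddot g^2+\frac76\dot g^2
+\frac{37}{180}g^2\right).
\end{equation}

The positivity of $\gamma$ has a classical origin: no solution on the slope has
$N^\mu\partial_\mu\phi=0$ throughout an open region. To make this quantitative,
consider the operator
\begin{equation}
{\cal L}=(\partial_z-\partial_\tau)(\partial_\tau^2-\nabla^2)
+\frac2\tau(\nabla^2-\partial_z\partial_\tau).
\end{equation}
Acting on $\sqrt{2k}\,u_\bk/\tau$, its two terms give
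$\mp2k^3(1-c)^2e^{ik\tau+i\bk\cdot\bx}$, so ${\cal L}(u_\bk/\tau)=0$. On the other
hand, ${\cal L}\tau^{-1}=6\tau^{-4}$. Take a nonzero test function $\chi\geq0$
supported where $g\neq0$. Put $w=g^{-2}{\cal L}^T\chi$, where the transpose is
taken with respect to $d\tau\,d^3x$. Then $w$ is orthogonal in $L^2(\nu)$ to every
$h_\alpha$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:dual}
\gamma\geq\frac{\big(\int w\,d\nu\big)^2}{\|w\|^2}>0,\qquad
\int w\,d\nu=6\int\frac{\chi}{\tau^4}\,d\tau\,d^3x .
\end{equation}
This completes the proof of the second result.

For the example (\ref{eq:example}) we have $g^2=\tau e^{-\tau}G(\bx)$, with $G$ the
normalized Gaussian. Then $\dot g=\frac12(\tau-1)g$ and
$\ddot g=\frac14(1-4\tau+\tau^2)g$, whose squares integrate to $1/4$ and $5/16$.
Equation (\ref{eq:QEI}) gives $4\pi^2Q\leq433/720$. In Eq.~(\ref{eq:dual}) we may
use $\chi=\tau^4e^{-\tau}G$, for which all boundary terms vanish. We find
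\begin{equation}
\begin{split}
w={}&24-36\tau+12\tau^2-\tau^3-(18\tau-10\tau^2+\tau^3)\frac{\partial_zG}G\\
&+(\tau^3-2\tau^2)\frac{\nabla^2G}G+\tau^3\frac{\partial_z\nabla^2G}G .
\end{split}
\end{equation}
The four spatial factors are orthogonal Hermite polynomials, with squared norms
$1$, $\varepsilon^2$, $6\varepsilon^4$ and $10\varepsilon^6$. Their coefficients have
squared norms $144$, $72$, $336$ and $720$ with the weight $e^{-\tau}$. Since
$\int w\,d\nu=6$, we get
$\gamma^{-1}\leq4+2\varepsilon^2+56\varepsilon^4+200\varepsilon^6$, and
Eq.~(\ref{eq:vcex}) follows.

We can now see why the variance alone is not a valid criterion. Take the average of
the window (\ref{eq:example}) and a second normalized window supported in a thin
tube around $\bx=0$. Let the time profile of the second be
$g_2(t)\propto b(t)(1+\lambda^{-2}\cos\lambda t)$, where $b$ is a fixed bump
function and $\lambda\geq2$. Apply Eq.~(\ref{eq:spec}) to the first window and
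Eq.~(\ref{eq:QEI}) to the second. This shows that $\hat O\geq0$ once
$|\dot\phi_0|$ exceeds a constant that depends neither on $\lambda$ nor on the radius
of the tube. As the radius shrinks, Fatou's lemma bounds the limiting vacuum
variance of the second window from below by the worldline value
\[
2\int\varrho(\omega)\varrho(\omega')\,
\big|\widehat{g_2^2}(\omega+\omega')\big|^2d\omega\,d\omega',
\]
which grows as $\lambda^3$. Since $\beta$ is linear in $\nu$, the ratio
$\langle\hat O^2\rangle/\langle\hat O\rangle^2$ can be made arbitrarily large while
$P=0$.

It remains to treat super-horizon windows. For these,
\[
\bar\beta(\bk,\bk')=(2\pi)^{-3}\hat S(\bp/\varepsilon)\,b(\bk,\bk'),\qquad
\bp=\bk+\bk',
\]
where $\hat S(\bp)=\int Se^{i\bp\cdot\bx}d^3x$ and
$b=\int Fu_\bk u_{\bk'}\,d\tau$ is evaluated at $\bx=0$. As in
Eq.~(\ref{eq:betabound}), $|b|^2\leq C(kk')^{-1}(1+k+k')^{-4}$. This is bounded by
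a multiple of the sum of the integrable function $k^{-2}(1+k)^{-4}$ and its
translate by $\bp$. Dominated convergence then gives
\[
\frac{\sigma^2}{\varepsilon^3}\to\frac2{(2\pi)^3}\int S^2d^3x\int|b(\bk,-\bk)|^2d^3k .
\]
From Eq.~(\ref{eq:modes}) and an integration by parts,
\[
b(\bk,-\bk)=\int\frac{\tau^2F}{2k}\big[c^2-2ic^2k\tau+(1-c^2)k^2\tau^2\big]
e^{2ik\tau}d\tau=\frac1{2k}\int B_c\,e^{2ik\tau}d\tau .
\]
Parseval's theorem now yields Eq.~(\ref{eq:sigma}). The limit is positive because
$(\tau^4F)''\not\equiv0$. For $F=e^{-\tau}$,
\[
\int B_c^2\,d\tau=\frac{21}8c^4-\frac{21}{32}c^2(1-c^2)+\frac{27}{64}(1-c^2)^2,
\]
and the integral over $c$ is $53/40$. With $\int S^2d^3x=(4\pi)^{-3/2}$ this gives
$\sigma^2\simeq53\,\varepsilon^3/(5120\,\pi^{5/2})$, which is the value quoted above.

For these windows $C_g=O(\varepsilon^3)$ in Eq.~(\ref{eq:Ubound}). The angular
average of $|\bp-\bk|^{-1}$ is $1/\max(k,p)$, so
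\begin{equation}\label{eq:kappa}
\kappa\leq C\varepsilon^3\int d^3p\,|\hat S(\bp/\varepsilon)|^2
\int\frac{d^3k}{k^2|\bp-\bk|(1+k)^2}=O\big(\varepsilon^6|\ln\varepsilon|\big).
\end{equation}
Similarly $|(U^*1)(\bk)|\leq Ck^{-1/2}(1+k)|\hat S(\bk/\varepsilon)|$, which gives
$\|U^*1\|^2=O(\varepsilon^2)$ and $\|UU^*1\|^2=O(\varepsilon^4)$. Write
$\dot\phi_0^2=x\sigma$. For each fixed $s>0$, Eqs.~(\ref{eq:psi}) and
(\ref{eq:qsmall}) imply
\begin{equation}
\ln\big\langle e^{-s\hat O/\sigma}\big\rangle=\frac{s^2}2-xs
+O\big(\varepsilon^{3/2}|\ln\varepsilon|\big)+O\big(x\varepsilon^{1/2}\big).
\end{equation}
The variance of $\hat O/\sigma$ is $1+O(x\varepsilon^{1/2})$. Suppose that $x$ has a
finite limit as $\varepsilon\to0$. Then the distributions of $\hat O/\sigma$ are
tight, and every limit point has the Laplace transform of a Gaussian with that mean
and unit variance. This determines the limit, and Eq.~(\ref{eq:erfc}) holds. If
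instead $x\to\infty$, both terms in Eq.~(\ref{eq:erfc}) tend to zero, the first by
Chebyshev's inequality. Every sequence has a subsequence of one of these two types,
so the convergence is uniform in $\dot\phi_0$.

To bound $v_c$ from above as $\varepsilon\to0$, note that the right side of
Eq.~(\ref{eq:QEI}) is independent of $\varepsilon$. The choice
$\chi=\chi_1(\tau)\varepsilon^3\chi_2(\varepsilon\bx)$ in Eq.~(\ref{eq:dual}) keeps
$\gamma$ away from zero. For a lower bound, restrict $U$ to modes with $k>k_1$,
which can only decrease $Q$. If $k_1>0$ is small and fixed, the restricted
$\sigma^2$ is still of order $\varepsilon^3$, while the logarithm disappears from
Eq.~(\ref{eq:kappa}). By Eq.~(\ref{eq:Qlow}), $v_c^2\geq Q$ stays away from zero.
This completes the proof of the third result.

On super-horizon scales there are thus three regimes. NEC violations are frequent
for $|\dot\phi_0|\lesssim\varepsilon^{3/4}H^2$, with a probability that approaches
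$1/2$ at the low end of this range. They are rare but possible for larger velocities
up to $v_c\sim H^2$, and impossible beyond it. The probability $1/2$ at
$\dot\phi_0=0$ was assumed in \cite{V03}; here it appears as the limit
$\varepsilon\to0$. The part of the variance that is linear in $\delta\hat\phi$ is
$O(\varepsilon^2\dot\phi_0^2H^4)$, in agreement with \cite{W01}. For the quadratic
part we find $\varepsilon^3H^8$, as expected for an average over $\varepsilon^{-3}$
weakly correlated horizon volumes, whereas \cite{W01,V03} quote $\varepsilon^8H^8$.
Their time window differs from ours and their detailed calculation is unpublished,
so we have not traced the origin of the difference.

The bound $P>1/9$ applies well beyond this model. Its proof used only a Fock vacuum,
a closed map $U$, and a square-integrable $\beta\neq0$. Every Gaussian state with
zero mean is the vacuum of a Fock representation. For a Hadamard state and a smooth
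window of compact support, the variance of a Wick square with derivatives is finite
\cite{BFK}. A sum of squares, such as the energy density, is included by adding a
discrete label to the spacetime point. Hence, for a minimally coupled free scalar
field in a Gaussian Hadamard state with zero mean on any globally hyperbolic
spacetime, the smeared null energy and energy density each fall below their mean with
probability greater than $1/9$, unless their variance vanishes. This covers the
massive field at the bottom of its potential in de Sitter space, which \cite{W01}
proposed as a setting for spontaneous eternal inflation. It also covers the Minkowski
vacuum. The frequency of NEC violations therefore cannot by itself show that a
spacetime is unstable.

We have not found the best constants. In the general class of sums of squares in
Gaussian states, $1/9$ cannot be replaced by anything larger than $1/e$: many weakly
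squeezed oscillators produce a Poisson number of pairs, whose mean may be taken just
below one. Equation (\ref{eq:vcex}) is only an upper bound on $v_c$. The exact
vanishing of $P$ also relies on the constant slope. For a quadratic potential the
background solves the same equation as the fluctuations, and our argument gives no
threshold. Finally, the metric has been held fixed throughout, as in \cite{W01}. We
have determined when the smeared null energy can be negative and how often it is, but
the response of the geometry to such a value remains an open problem.

\end{document}
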